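\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[On the destruction of invariant surfaces]{On the destruction of invariant surfaces for Hamiltonian systems with reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two uncoupled oscillators that reflect elastically in a rectilinear polygon have energy levels foliated by invariant surfaces, often of higher genus. We ask whether these surfaces survive a small coupling, as tori do in KAM theory, and show that in general they do not. Under a twist condition, a coupling potential whose mixed derivative is non-zero at one corner destroys every KAM surface, even in genus one and even if the conjugacy is only required to be bi-Lipschitz. In genus at least two, for almost every mass ratio and a generic perturbation, the measure of the union of all continuous invariant surfaces tends to zero with the size of the perturbation. If the accessible region has a hole, this holds for generic coupling potentials. At high energy, some arbitrarily small couplings then move the partial energies by a fixed amount.
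\end{abstract}

\maketitle

\section{Introduction}
Let $P\subset\R^2$ be a rectilinear polygon: a bounded connected polygon, possibly with holes, whose sides (the \emph{walls}) are horizontal or vertical. A corner is convex or concave according as its interior angle is $90^\circ$ or $270^\circ$. A particle moves in $P$ under the Hamiltonian
\[
H=H_1+H_2,\qquad H_1=\frac{p_1^2}{2}+V_1(q_1),\qquad H_2=\frac{p_2^2}{2m}+V_2(q_2).
\]
Here $m>0$ is the mass ratio. The potentials are analytic, vanish at $0$, tend to $+\infty$ at $\pm\infty$, and satisfy $yV_i'(y)>0$ for $y\ne0$. At a vertical wall $p_1$ changes sign, and at a horizontal wall $p_2$ does. A trajectory that hits a corner is stopped.

Fix an energy $E>0$. The partial energy $\theta=H_1$ is conserved. It confines the particle to the rectangle $R_\theta=\{V_1\le\theta,\ V_2\le E-\theta\}$, whose sides we call \emph{turning lines}. A turning line passes through a corner of $P$ for only finitely many $\theta$. Throughout, $J\subset(0,E)$ is a compact interval free of these values, and $D_\theta$ is a component of $P\cap R_\theta$ depending continuously on $\theta\in J$.

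The lines through the corners of $P$ cut $R_\theta$ into vertical and horizontal bands, and cut $D_\theta$ into cells. Let $X_i(\theta)$ and $Y_j(\theta)$ be the times needed to cross the $i$-th vertical and the $j$-th horizontal band. These functions are analytic. In the time coordinates $X,Y$ of the two oscillators, the invariant set over $D_\theta$ is a translation surface $M_\theta$. It is made of four rectangles $X_i\times Y_j$ for each cell, and the flow is $\partial_X+\partial_Y$; see \cite{BE,Fr}. The genus is one if $D_\theta$ is a rectangle and at least two otherwise. Let $f_\theta$ be the function on $M_\theta$ equal to $X_i'/X_i-Y_j'/Y_j$ over the cell $(i,j)$.

\begin{definition}
The \emph{twist} of $M_\theta$ is $\mathcal T(\theta)=\int_{M_\theta}f_\theta\,dX\,dY$. The interval $J$ is \emph{twisting} if, for some $t_0$, the integrals of $f_\theta$ over all trajectory segments of duration $t_0$, for all $\theta\in J$, are non-zero and have the same sign. Here a segment may be continued through a corner as a limit of trajectories passing on either side.
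\end{definition}

For a torus, $\mathcal T\neq0$ is the isoenergetic non-degeneracy condition of KAM theory. Any $J$ for which no turning line meets $P$ is twisting. So is any $J$ in the genus two range of the non-resonant harmonic step system of Appendix~\ref{sec:ex}.

Let $\mathcal G$ be the Fr\'echet space of functions $G\in C^\infty(P\times\R^2)$ that are even in $p_1$ over the vertical walls and even in $p_2$ over the horizontal walls. These are the perturbations compatible with the reflection law. They include all \emph{coupling potentials} $U\in C^\infty(P)$. We study $H_\vep=H+\vep G$ on the level $\{H_\vep=E\}$.

The vertical lines through the corners cut $D_\theta$ into columns. In each column choose two nearby vertical chords, with abscissae independent of $\theta$. The crossings of a chord in a given direction form an annulus. Its coordinates are $\theta=E-H_2$ and the angle variable $\phi\in\R/\Z$ of the vertical oscillator on that chord. Let $\Sigma$ be the union of these annuli and $F_\vep$ the first return map to $\Sigma$.

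\begin{definition}\label{def:surf}
An \emph{invariant surface} in $J$ is an invariant set whose trace $\Gamma$ on $\Sigma$ is, on each annulus, the graph of a continuous function $\theta=w(\phi)$ with values in $J$, and on which $F_\vep$ is a generalized interval exchange. The last condition means that $F_\vep$ is defined on $\Gamma$ outside finitely many points, and is increasing on each remaining arc.

It is a \emph{KAM surface} if, in addition:
\begin{itemize}
\item[$(i)$] $F_\vep|_\Gamma$ preserves a measure $dy=\varrho\,d\phi$ with $\varrho$ and $1/\varrho$ bounded;
\item[$(ii)$] $\limsup ne_n>0$, where $e_n$ is the least $y$-distance between the first $n$ crossings of $\Sigma$ by the separatrices, that is, by the trajectories on the surface that begin or end at a corner.
\end{itemize}
\end{definition}

Condition $(i)$ says that the return map is bi-Lipschitz conjugate to an interval exchange. Condition $(ii)$ is the \emph{recurrence type} condition of \cite{MW}. It holds in almost every direction on every translation surface \cite{KMS,MW}. The interval exchange is not prescribed in advance.

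\subsection{Main results}
The first result concerns mechanical couplings. Its hypothesis is explicit, open and dense.

\begin{theorem}\label{thm:1}
Let $J$ be twisting and let $\sigma$ be a corner of $P$ on the boundary of $D_\theta$, $\theta\in J$. Suppose that $U\in C^\infty(P)$ satisfies
\[
\frac{\partial^2U}{\partial q_1\partial q_2}(\sigma)\neq0 .
\]
Then for all small $\vep\ne0$ the system $H+\vep U$ has no KAM surface in $J$.
\end{theorem}

For example, the coupling $\vep q_1q_2$ destroys all KAM surfaces in $J$, even when $P$ is a rectangle and these surfaces are tori.

The second result is specific to higher genus. It assumes nothing about the surviving surfaces beyond continuity, and it does not depend on how the perturbation behaves at the corners.

\begin{theorem}\label{thm:2}
Suppose that $M_\theta$ has genus at least two and that $\mathcal T\not\equiv0$ on $J$. For almost every $m$ there is a residual set of $G\in\mathcal G$ for which the Liouville measure of the union of all invariant surfaces of $H+\vep G$ in $J$ tends to zero as $\vep\to0$.

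The same holds with $\mathcal G$ replaced by
\begin{itemize}
\item[$(a)$] the subspace of functions vanishing over a fixed small neighborhood of the corners; or
\item[$(b)$] the space $C^\infty(P)$ of coupling potentials, if $D_\theta$ has a hole.
\end{itemize}
\end{theorem}

In the KAM theorem the corresponding measure tends to the full measure. The last result shows that the loss of invariant surfaces can produce transport of order one.

\begin{theorem}\label{thm:3}
Suppose that $P$ has a hole and that no turning line meets $P$ for $\theta\in J$. There is $U\in C^\infty(P)$ such that the following holds for $H+\vep U$ at energy $E$, for all small $\vep\neq0$. Almost every trajectory that starts with $H_1\in J$ leaves this range, and along an open set of trajectories $H_1$ passes from below $\min J$ to above $\max J$.
\end{theorem}

The crossing survives $C^2$-small changes of $U$, so it also occurs for arbitrarily small polynomial couplings.

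The unperturbed systems were introduced in \cite{BE}, and their ergodic properties were studied in \cite{FR}. Fr\k{a}czek \cite{Fr} described their resonant energy levels as preparation for a KAM theory, and named persistence under perturbations of $H$ as his main motivation. Theorems~\ref{thm:1} and~\ref{thm:2} answer this question in the negative.

With a single wall, KAM theory does apply \cite{PR}. In higher genus the linearized problem has obstructions, found by Forni \cite{Fo97} and by Marmi, Moussa and Yoccoz \cite{MMY}. The non-linear results closest to ours are \cite{MMY2} and Forni's theorem \cite{Fo25}. The latter says that a typical invariant surface of a flat geodesic flow persists under a finite-codimension family of perturbations vanishing near the singularities. Both fix the combinatorics and look for a smooth conjugacy. They leave open whether a perturbed system has many other invariant surfaces, with different combinatorics or less regularity. Failures of KAM theory caused by limited smoothness are known in other models; see \cite{Bu,He,Hu}.

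Three questions remain open. For coupling potentials in a simply connected region, we do not exclude invariant surfaces that violate $(i)$ or $(ii)$. We do not know whether Theorem~\ref{thm:2} holds for every $m$. Outside the setting of Theorem~\ref{thm:3}, we do not prove drift.

\subsection{Structure and main tools of the paper}
Section~\ref{sec:return} describes the return map and proves a Lipschitz bound for invariant surfaces. It is a version of Birkhoff's theorem, obtained by the cone-crossing argument of \cite{He,MP}.

Section~\ref{sec:four} prepares Theorem~\ref{thm:1}. The two reflections at a corner fail to commute at second order. This easily excludes $C^2$ surfaces, but a KAM surface is a priori only Lipschitz. We recover a substitute for its curvature from an almost monotone function of four nearby orbits. The model is the use of cross-ratios for circle maps with a break \cite{DK}. Here the circle map is itself unknown, and the monotone function replaces the usual distortion bound.

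Section~\ref{sec:crit} shows that the obstruction of \cite{MMY} makes a single orbit violate the Lipschitz bound while first order perturbation theory is still valid. Section~\ref{sec:proofs} contains the proofs of the main results.

\section{From coupled oscillations to perturbed interval exchanges}\label{sec:return}
The mass only multiplies all $Y_j$ by $\sqrt m$, and it can be removed by stretching the vertical axis. We take $m=1$ until the proof of Theorem~\ref{thm:2}.

Cut each annulus of $\Sigma$ along the two lines that correspond to the ends of its chord. On the resulting strips replace $\phi$ by the time coordinate $z=\Pi(\theta)\phi$, where $\Pi$ is the period of the vertical oscillator on the chord. The invariant area is $|dz\wedge d\theta|$.

Every trajectory crosses a column within bounded time, so return times are bounded. The two chords of a column are close, so at least one of the two crossings occurs at a definite distance from the ends of the chord. All impacts are uniformly transversal for $\theta$ near $J$.

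A \emph{branch} of $F_\vep$ is specified by the initial strip, the final strip and the sequence of walls met in between. There are finitely many branches. If we prolong the walls and extend $G$ smoothly, each branch extends to a neighborhood of its domain, smoothly in $(z,\theta,\vep)$. Reflections preserve $H_2$, and $\dot H_2=-\vep\,\partial_YG$ between them. Hence each branch has the form
\begin{equation}\label{eq:F}
F_\vep(z,\theta)=\big(z+\tau(\theta)+O(\vep),\ \theta+\vep k(z,\theta)+O(\vep^2)\big),\qquad k=\int\partial_YG\,dt ,
\end{equation}
where the integral is taken over the unperturbed return.

The sum of the shifts $\tau$ along a trajectory is $\sum n_iX_i-\sum m_jY_j$ plus end terms, where $n_i,m_j$ count the crossings of the bands. Therefore
\begin{equation}\label{eq:shear}
\sum\tau'=\int f_\theta\,dt+O(1).
\end{equation}

\begin{lemma}\label{lem:twist}
\emph{(a)} Suppose that $M_{\theta_0}$ has no trajectory joining concave corners, that its flow is uniquely ergodic, and that $\mathcal T(\theta_0)\ne0$. Then $\theta_0$ has a twisting neighborhood.

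\emph{(b)} Let $J$ be twisting. After possibly changing the sign of $z$, there are $\kappa,C>0$ such that, for small $\vep$, any $n$ consecutive steps of an $F_\vep$-orbit near $J$ satisfy $\sum\tau'\ge\kappa n-C$.
\end{lemma}

\begin{proof}
The segments of a given duration, continued through corners on either side, form a compact family. The integral of $f_\theta$ is continuous on this family.

In (a), such a segment on $M_{\theta_0}$ passes through at most one concave corner. So the averages of $f_{\theta_0}$ converge uniformly to a non-zero number. Fix a large $t_0$ and use compactness to pass to nearby $\theta$.

In (b), by \eqref{eq:shear} there is $n_0$ such that $\sum\tau'$ has a fixed sign and modulus at least $2$ over any $n_0$ returns of such a segment. As $\vep\to0$, blocks of $n_0$ steps of $F_\vep$ accumulate on these segments. So the sum over each block has that sign and modulus at least $1$.
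\end{proof}

Write $b=\vep\,\partial_zk+O(\vep^2)$ for the lower left entry of $DF_\vep$.

\begin{lemma}\label{lem:lip}
Let $J$ be twisting, $\vep$ small, and $|\vep|^{3/4}\le\vartheta=O(|\vep|^{1/2})$. Let $\Gamma$ be the trace of an invariant surface, which may extend beyond $J$. Suppose that, along its orbits near $J$, the sum of any $n$ consecutive values of $b$ has modulus at most $\vartheta^2n+\vartheta$. Then the part of $\Gamma$ with $\theta\in J$ is locally an $O(\vartheta)$-Lipschitz graph over $z$. In particular, it is always $O(|\vep|^{1/2})$-Lipschitz.
\end{lemma}

\begin{proof}
Let $n=\lfloor c/\vartheta\rfloor$, with $c$ small. In $n$ steps $\theta$ changes by $O(\vep/\vartheta)=o(1)$. Off a finite subset of $\Gamma$, the iterates $F_\vep^j$ with $|j|\le n$ are locally given by fixed branches and are increasing on $\Gamma$.

Take two sufficiently close points of $\Gamma$ near a point outside that finite set. Suppose that their difference is proportional to $(\xi_0,1)$ with $|\xi_0|\le c^2/\vartheta$. Up to arbitrarily small errors, the rescaled difference $(\xi_j,\eta_j)$ of their iterates obeys
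\[
\xi_{j+1}=(1+O(\vep))\xi_j+(\tau_j'+O(\vep))\eta_j,\qquad
\eta_{j+1}=b_j\xi_j+(1+O(\vep))\eta_j .
\]
As long as $|\eta_j|\le2$, both the maximum and the total variation of $\xi_j$ are $O(c/\vartheta)$. Summation by parts then gives
\[
|\eta_j-1|\le C(\vartheta^2n+\vartheta)\,c/\vartheta+C|\vep|n=O(c).
\]
So this estimate holds for all $|j|\le n$. For small $c$, Lemma~\ref{lem:twist}(b) now gives $\xi_n\ge\kappa n/2$ and $\xi_{-n}\le-\kappa n/2$. Since $\eta_{\pm n}$ is bounded, the two points have opposite $\phi$-orders at times $n$ and $-n$. This contradicts monotonicity.

Thus the slope of $\Gamma$ is locally at most $\vartheta/c^2$ off a finite set, and continuity finishes the proof.
\end{proof}

\section{Properties of four nearby orbits}\label{sec:four}
In this section $\delta\to0$ along a sequence, and constants do not depend on $\delta$ or on the integer time $t$. We write $\Delta$ for the increment from $t$ to $t+1$.

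\begin{definition}
A \emph{chain} consists of maps $F_t:(z,\theta)\mapsto(z',\theta')$, for $t$ in an interval of length comparable to $1/\delta$, and four orbits $\zeta_{i,t}=(z_{i,t},\theta_{i,t})$, $0\le i\le3$. We require that:
\begin{itemize}
\item the maps are bounded in $C^4$ on discs of fixed radius about the orbits, have Jacobian $1$, and satisfy $\partial z'/\partial\theta\ge c>0$;
\item $c\delta\le z_{i+1,t}-z_{i,t}\le C\delta$ and $|\theta_{i+1,t}-\theta_{i,t}|\le C\delta$.
\end{itemize}
The chain is \emph{flat} if the cross-ratio of the four numbers $z_{i,t}$ differs from a constant by $o(1)$ for all but $o(1/\delta)$ times $t$.
\end{definition}

At each time put $e=\zeta_3-\zeta_0$, $\ell=z_3-z_0$ and $u(s)=s(s-1)$. For $i=1,2$ write
\[
\zeta_i=\zeta_0+s_ie+(0,\nu_i\delta^3/\ell),\qquad g_i=\nu_i/u(s_i).
\]
The numbers $0,s_1,s_2,1$ are uniformly separated. Set
\[
\beta=g_2-g_1,\qquad |g|=|g_1|+|g_2|,\qquad
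\Lambda=\log\frac{s_2}{1-s_2}-\log\frac{s_1}{1-s_1}.
\]
Then $g_i$ is $(\ell/\delta)^3$ times the second divided difference of $\theta$ with respect to $z$ at $\zeta_0,\zeta_i,\zeta_3$. The number $|\beta|$ is comparable to the gap between the second divided differences at $\zeta_0,\zeta_1,\zeta_2$ and at $\zeta_1,\zeta_2,\zeta_3$. Finally, $\Lambda$ is bounded and is the logarithm of a cross-ratio.

\begin{lemma}\label{lem:mono}
In any chain, $|g|=O(\delta^{-1/2})$ and
\begin{equation}\label{eq:beta}
|\Delta\beta|\le C\delta(1+|g|^2),\qquad
\Delta\Lambda=-\delta\gamma\beta+O(\delta^2(1+|g|^2)),
\end{equation}
where $\gamma=\gamma_t$ lies between two positive constants. Moreover, for a large constant $K$, the function $\Phi=e^{K\Lambda}\beta$ satisfies
\begin{equation}\label{eq:mono}
\Delta\Phi\le C\delta-c\,\delta|g|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Initially we only know that $|\nu_i|=O(1/\delta)$. Let $A$ and $Q$ be the linear and quadratic Taylor terms of $F_t$ at $\zeta_0$, and mark the images with primes. Taylor's formula gives
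\[
\zeta_i'-\zeta_0'-s_ie'=\nu_i\frac{\delta^3}{\ell}A(0,1)+u(s_i)Q(e)+O(\delta^3(1+|\nu_i|)).
\]
Take first the determinant with $e'=Ae+O(\delta^2)$, using $\det A=1$, and then the $z$-component. This yields
\begin{align}
\Delta\nu_i&=a\,u(s_i)+O(\delta(1+|\nu_i|)),\label{eq:nu}\\
\Delta s_i&=\delta\gamma\nu_i+\delta a'u(s_i)+O(\delta^2(1+|\nu_i|)).\label{eq:s}
\end{align}
Here $a,a'$ are bounded and do not depend on $i$, and $\gamma=\delta^2(\partial z'/\partial\theta)/(\ell\ell')$.

By \eqref{eq:nu}, $\Delta\nu_i=O(1)$. Suppose that $|\nu_i|\ge B\delta^{-1/2}$ at some time, with $B$ large. Then $\nu_i$ keeps its sign and half its size for $\delta^{-1/2}$ steps, forward or backward. By \eqref{eq:s}, $s_i$ moves by at least $cB$ during these steps, which is impossible. Hence $|g|=O(\delta^{-1/2})$.

It follows from \eqref{eq:s} that $u(s_i')/u(s_i)=1+(2s_i-1)\delta\gamma g_i+O(\delta)$. Therefore
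\[
\Delta g_i=a-\delta\gamma(2s_i-1)g_i^2+O(\delta(1+|g|)).
\]
The term $a$ cancels on subtraction, and
\[
\Delta\beta=-2\delta\gamma(s_2-s_1)g_1^2+O\big(\delta(1+|g|+|\beta||g|)\big).
\]
This gives the first estimate in \eqref{eq:beta}, and also
\[
\Delta\beta\le\delta(C+C\beta^2-c|g|^2).
\]
The derivative of $\log(s/(1-s))$ is $-1/u(s)$. So the second estimate in \eqref{eq:beta} follows from \eqref{eq:s}, the term $a'$ cancelling in the same way. Finally,
\[
\Delta\Phi=e^{K\Lambda}\Big(\Delta\beta-K\delta\gamma\beta^2+O\big(\delta^{3/2}(1+|g|^2)\big)\Big).
\]
Choosing $K$ so that $K\gamma\ge C$ gives \eqref{eq:mono} for small $\delta$.
\end{proof}

\begin{lemma}\label{lem:flat}
In a flat chain there is $t_1=o(1/\delta)$ such that $\beta=o(1)$ uniformly at all times at distance at least $t_1$ from both ends.
\end{lemma}

\begin{proof}
Summing \eqref{eq:mono} gives $\delta\sum|g|^2=O(\delta^{-1/2})$. So the error terms in the formula for $\Delta\Lambda$ have sum $O(\delta^{1/2})$.

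Fix $\epsilon_0>0$ and a time at distance at least $\epsilon_0/\delta$ from both ends. If $\Phi\ge\epsilon_0$ at that time, then \eqref{eq:mono} gives $\Phi\ge\epsilon_0/2$ during the preceding $c\epsilon_0/\delta$ steps. If $\Phi\le-\epsilon_0$, then $\Phi\le-\epsilon_0/2$ during the following $c\epsilon_0/\delta$ steps. In both cases $\Lambda$ changes by a definite amount between the first and the last third of these steps. For small $\delta$ this contradicts flatness. Now let $\epsilon_0\to0$ slowly.
\end{proof}

We apply these lemmas to a KAM surface in a twisting interval, for a fixed small $\vep$. Choose $n\to\infty$ with $ne_n\ge c$, and put $\delta=e_n/10$.

Along each separatrix of $\sigma$ select crossings of $\Sigma$ at a definite distance from the ends of the chords. Let consecutive ones be separated by between $n_0$ and $n_1$ returns, and let the first be between $n_0$ and $n_1$ returns from $\sigma$. By Lemma~\ref{lem:twist}(b) we can choose $n_0,n_1$ independently of $\vep$ so that the maps between consecutive selected crossings satisfy $\partial z'/\partial\theta\ge1$. These are flow maps with boundedly many transversal impacts, and they extend smoothly past the corners. So they are bounded in $C^4$.

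Next to each separatrix mark the eight trajectories of the surface at $y$-distances $\pm\delta,\dots,\pm4\delta$ from it. By the definition of $e_n$, they accompany it for at least $c'/\delta$ selected crossings, and the windows that they span on $\Gamma$ are disjoint. Near $\sigma$, the four trajectories on one side of an incoming separatrix pass the corner and continue on one side of an outgoing separatrix. We call such a passage a \emph{sector}.

\begin{proposition}\label{prop:parabola}
At the first selected crossing of each separatrix of $\sigma$, the eight marked points lie within $o(\delta^2)$ of a parabola $\theta=\pi(z)$. On the window it satisfies $\pi'=O(|\vep|^{1/2})$ and $\pi''=o(\delta^{-1/2})$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lip} and condition $(i)$, $z$ is a bi-Lipschitz function of $y$, and any four consecutive marked trajectories form a chain along the separatrix. The four trajectories of a sector form a longer chain, which runs along two separatrices and has the passage near $\sigma$ as one of its steps.

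All these chains are flat. Indeed, $dz/dy$ is integrable and the windows are disjoint intervals of length $8\delta$. So the sum of the $L^1$-distances of $dz/dy$ from its means on the windows tends to zero. Hence on all but $o(1/\delta)$ windows, $z$ is affine in $y$ up to $o(\delta)$. Choose $t_1$ as in Lemma~\ref{lem:flat} for all these chains.

In the chain of a sector, place the passage at time $0$ and denote $g$ by $g^*$. Here $\Phi=o(1)$ at the times $\pm(t_1+1)$, so \eqref{eq:mono} gives
\begin{equation}\label{eq:energy}
\delta\sum_{|t|\le t_1}|g_t^*|^2=o(1).
\end{equation}

Now fix a separatrix and count time from its first selected crossing, away from $\sigma$. Let $B_t$ be the largest $|\beta|$ among its five chains. Then $B_{t_1}=o(1)$. One of the five chains belongs to a sector. Comparing divided differences shows that each of them has $|g|\le C(|g^*|+B)$. By \eqref{eq:beta},
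\[
|B_{t+1}-B_t|\le C\delta\big(1+|g^*|^2+\max(B_t,B_{t+1})^2\big).
\]
Also $\delta B=O(\delta^{1/2})$ and $\delta t_1=o(1)$. Together with \eqref{eq:energy}, induction from $t_1$ down to $0$ shows that $B_t\le1$ throughout, and then that $B_0=o(1)$.

Thus all second divided differences of consecutive marked points agree up to $o(1)$. By \eqref{eq:energy} they are $o(\delta^{-1/2})$. The parabola through three consecutive marked points has the required properties.
\end{proof}

\section{General criterion for the absence of invariant surfaces}\label{sec:crit}
Fix $\theta_0$ in the interior of $J$. Let $T$ be the restriction of $F_0$ to the level $\theta_0$, and write $k=k(\cdot,\theta_0)$.

Suppose that no trajectory on $M_{\theta_0}$ joins concave corners. Then $k$ is piecewise smooth, and it is continuous except on the incoming separatrices of the concave corners. The three jumps that come from one corner are the cyclic differences of the integrals of $\partial_YG$ over its three outgoing separatrices. They add up to zero, so $k'$ has bounded variation and mean zero.

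\subsection{Roth type}
We say that $\theta_0$ is of \emph{Roth type} if the return map of the flow on $M_{\theta_0}$ to a standard transversal segment is of Roth type in the sense of \cite[\S1.3]{MMY}. We place this segment in $\Sigma$. Such a flow is uniquely ergodic and has no trajectory joining concave corners. On every translation surface almost every direction is of Roth type \cite{CE}.

The accelerated Rauzy--Veech induction of \cite{MMY} gives nested segments, each carrying a fixed number of towers. Let $N_l$ be the largest height at level $l$. Summation over towers maps the piecewise constant functions of level $l'$ linearly to those of level $l\ge l'$. The functions whose tower sums decay like a power of $N_l$ form the \emph{stable subspaces} $\mathcal S_l$. We use the following facts from \cite[\S1.3 and \S2]{MMY}; for the last sentence of (R1) see also \cite{Ki}.
\begin{itemize}
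\item[(R1)] $N_l$ grows at least exponentially, and the matrix from level $l$ to level $l+1$ has norm $N_l^{o(1)}$. Every tower of level $l$ has width $N_l^{-1+o(1)}$ and is crossed by every orbit of length $N_l^{1+o(1)}$. A trajectory of duration at most $n$ cannot return to a transversal within $n^{-1-o(1)}$ of its starting point, nor make two passages that close to concave corners.
\item[(R2)] Birkhoff sums of length $n$ of a mean zero function of bounded variation are $O(n^{1-c})$, for some $c>0$.
\item[(R3)] There is a piecewise constant function $\chi$ such that the tower sums of $k-\chi$ at level $l$ are $O(N_l^{-c})$. Its class modulo $\mathcal S_0$ depends linearly and continuously on $G$.
\item[(R4)] For $l'\le l$, the summation map from level $l'$ to level $l$ has norm at most $N_l^{o(1)}$ on $\mathcal S_{l'}$. The inverse of the map it induces modulo the stable subspaces also has norm at most $N_l^{o(1)}$.
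\end{itemize}
We call $G$ \emph{obstructed} at $\theta_0$ if $\chi\notin\mathcal S_0$. This holds whenever the tower sums of $k$ do not tend to zero.

\begin{lemma}\label{lem:sums}
Let $G$ be obstructed, and let $A_l$ be the distance from $\mathcal S_l$ of the vector $\chi_l$ of tower sums of $\chi$. Then $A_l\ge N_l^{-o(1)}$ and $A_{l+1}=N_l^{o(1)}A_l$. Moreover, there is $N=N_l^{1+o(1)}$ such that on every $T$-orbit of length $N$:
\begin{itemize}
\item[$(a)$] all partial sums of $k$ have modulus at most $N^{o(1)}A_l$;
\item[$(b)$] there are two points at distance at most $N^{-1+o(1)}$ between which the sum of $k$ has modulus at least $cA_l$.
\end{itemize}
\end{lemma}

\begin{proof}
By (R4), $A_{l'}\le N_l^{o(1)}A_l$ for $l'\le l$. With (R1) this gives the first two claims.

Split $\chi_j$ orthogonally into a stable part and a part of norm $A_j$. The step from level $j$ to level $j+1$ adds to the stable part a vector of norm at most $N_j^{o(1)}A_j$. By (R4), later steps up to level $l$ enlarge this vector by at most $N_l^{o(1)}$. There are $O(\log N_l)$ levels, so $\|\chi_{l'}\|\le N_l^{o(1)}A_l$ for all $l'\le l$.

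An orbit of length $N_l^{1+o(1)}$ splits into $N_l^{o(1)}$ passages through towers of levels at most $l$, and a bounded remainder. This and (R3) give $(a)$. For $(b)$, choose $N$ as in (R1) and take a passage through the tower of level $l$ on which $|\chi_l|$ is largest. Both ends of the passage lie in the segment of level $l$.
\end{proof}

\subsection{The criterion}
\begin{proposition}\label{prop:crit}
Suppose that $\theta_0$ is of Roth type, $\mathcal T(\theta_0)\ne0$, and $G$ is obstructed at $\theta_0$. Then for almost every $x$ there is $\vep_0>0$ such that no invariant surface of $H_\vep$ passes through $(x,\theta_0)$ when $0<|\vep|<\vep_0$.
\end{proposition}

\begin{proof}
Replacing $G$ by $-G$, we may take $\vep>0$. By the Borel--Cantelli lemma, for almost every $x$,
\begin{equation}\label{eq:far}
\text{the points $T^jx$, $j\le N$, stay $N^{-1-o(1)}$ away from the ends of all branches.}
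\end{equation}
Fix such an $x$, and suppose that the trace $\Gamma$ of an invariant surface contains $(x,\theta_0)$.

\medskip
\noindent\textbf{Step 1: the slope of $\Gamma$ is small.}
By Lemmas~\ref{lem:twist}(a) and~\ref{lem:lip}, $\Gamma$ is $O(\vep^{1/2})$-Lipschitz wherever it is near the level $\theta_0$. The annuli are linked to one another by returns, and each return changes $\theta$ by $O(\vep)$. So all of $\Gamma$ lies within $O(\vep^{1/2})$ of that level. On $\Gamma$ we therefore have $b=\vep k'+O(\vep^{3/2})$, where $k'$ is evaluated on the branch used.

Let $n=\lfloor\vep^{-1/8}\rfloor$ and consider $n$ steps of an orbit on $\Gamma$. Until it comes within $O(n\vep^{1/2})=O(n^{-3})$ of a concave corner, it stays that close to a trajectory on $M_{\theta_0}$. By (R1) such an approach happens at most once. So the orbit is shadowed by at most two trajectories. By (R1) again, each of them comes within $O(n^{-3})$ of a given discontinuity of $k'$ at most once.

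Hence the sum of $k'$ along the orbit differs by $O(1)$ from two Birkhoff sums of $k'$. By (R2), the sum of $b$ over these steps is $O(\vep n^{1-c})$. Splitting longer orbits into such blocks, we can apply Lemma~\ref{lem:lip} with $\vartheta=\vep^{1/2+c_1}$, for some $c_1>0$ independent of $\vep$. Thus
\begin{equation}\label{eq:slope}
\Gamma\text{ is }O(\vep^{1/2+c_1})\text{-Lipschitz.}
\end{equation}

\noindent\textbf{Step 2: one orbit on $\Gamma$ forces a larger slope.}
We may assume that $c_1<1/4$. The quantity $N_l^2A_l$ tends to infinity and changes by a factor $N_l^{o(1)}$ from one level to the next. So we can choose $l$ such that, with $A=A_l$ and $N$ as in Lemma~\ref{lem:sums},
\begin{equation}\label{eq:scale}
\vep N^2A=\vep^{c_1+o(1)} .
\end{equation}
Since $N^{-o(1)}\le A\le N^{1+o(1)}$, the number $N$ lies between two fixed negative powers of $\vep$. So factors $N^{o(1)}$ and $\vep^{o(1)}$ are interchangeable, and $\vep N^2\le\vep^{c_1-o(1)}$.

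Let $(z_j,\theta_j)$ be the $F_\vep$-orbit of $(x,\theta_0)$. Follow it for at most $N$ steps, for as long as it uses the same branches as $T^jx$. Let $W$ be the maximum of $|\theta_j-\theta_0|$ over these steps. By \eqref{eq:F},
\begin{align}
|z_j-T^jx|&\le CN(W+\vep),\label{eq:z}\\
\theta_j-\theta_0&=\vep\sum_{i<j}k(T^ix)+O\big(\vep N^2(W+\vep)\big).\label{eq:th}
\end{align}
Lemma~\ref{lem:sums}$(a)$ and \eqref{eq:th} give $W\le\vep^{1-o(1)}A$. Then \eqref{eq:scale} and \eqref{eq:z} give $|z_j-T^jx|\le\vep^{c_1-o(1)}/N$. By \eqref{eq:far} the next branch is again the same. So these estimates hold for all $j\le N$, and the error in \eqref{eq:th} is at most $\vep^{1+c_1-o(1)}A$.

Now apply Lemma~\ref{lem:sums}$(b)$. It provides two points of $\Gamma$ whose $z$-coordinates differ by at most $\vep^{-o(1)}/N$ and whose $\theta$-coordinates differ by at least $c\vep A$. Since $A\ge\vep^{o(1)}$, the slope between them is at least
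\[
\vep^{1+o(1)}AN\ \ge\ \vep^{1+o(1)}(AN^2)^{1/2}=\vep^{1/2+c_1/2+o(1)} .
\]
For small $\vep$ this contradicts \eqref{eq:slope}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Move $\sigma$ to the origin and extend $V=V_1+V_2+\vep U$ smoothly to a neighborhood of it. Then
\[
V=\widetilde V_1(q_1)+\widetilde V_2(q_2)+\mu q_1q_2+O(|q|^3),\qquad \mu=\vep\,\partial_1\partial_2U(\sigma)\ne0,
\]
where the separable part agrees with $V$ on both axes. Consider the trajectories of energy $E$ that pass near the origin, ignoring the walls. They form four two-dimensional families $\mathcal O_{\pm\pm}$, labelled by the signs of the momenta. Reflection at the line $q_i=0$ defines a smooth involution $\rho_i$ of their union.

At a convex corner, the two sectors are given by $\rho_1\rho_2$ and $\rho_2\rho_1$. At a concave corner, say with exterior $\{q_1,q_2>0\}$, there are six sectors:
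\begin{itemize}
\item a trajectory in $\mathcal O_{++}$ undergoes $\rho_1$ or $\rho_2$;
\item a trajectory in $\mathcal O_{+-}$ undergoes $\rho_1$ or passes freely;
\item a trajectory in $\mathcal O_{-+}$ undergoes $\rho_2$ or passes freely.
\end{itemize}
Go once around the corner, crossing the sectors alternately forward and backward. In both cases the composition of the extended sector maps is the commutator $\rho_1\rho_2\rho_1\rho_2$ or its inverse.

We compute this commutator. Describe a trajectory by its crossing $(0,r)$ of the line $q_1=0$ and by $h=p_1^2/2+\widetilde V_1(q_1)$. The commutator consists of four short flights between the axes, forward or backward in time. For $\mu=0$ and separable $V$ it is the identity. In general $\dot h=-\mu p_1q_2+O(r^2)$, so one flight changes $h$ by
\[
-\mu\,\frac{p_1}{p_2}\cdot\frac{\Delta(q_2^2)}2+O(r^3).
\]
From one flight to the next, $p_1/p_2$ changes sign and $\Delta(q_2^2)$ alternates between $-r^2$ and $r^2$, to leading order. So the four contributions add up. The coupling force is $O(r)$ and acts for a time $O(r)$, so it changes positions by $O(r^3)$. The commutator is therefore
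\begin{equation}\label{eq:comm}
(r,h)\longmapsto\Big(r+O(r^3),\ h+2\mu\frac{p_1}{p_2}r^2+O(r^3)\Big),
\end{equation}
where $p_1p_2\ne0$ because $\sigma$ lies in the interior of $R_\theta$.

Suppose now that there is a KAM surface in $J$. Proposition~\ref{prop:parabola} attaches a parabola to each separatrix of $\sigma$. Let $\Psi$ be the smooth extension of a sector map, between the first selected crossings of two separatrices, and let $\pi,\widetilde\pi$ be their parabolas.

The slope of $\pi$ varies by $o(1)$ on the window, and $\Psi$ preserves the spacing of the marked points up to bounded factors. So, on any fixed multiple of the window, $\Psi(\pi)$ is a graph with third derivative $O(1+|\pi''|^2)=o(1/\delta)$. It therefore lies within $o(\delta^2)$ of a parabola. This parabola and $\widetilde\pi$ both pass within $o(\delta^2)$ of the four marked points of the sector. Hence $\Psi(\pi)$ lies within $o(\delta^2)$ of $\widetilde\pi$ on both sides of the separatrix. The same holds for $\Psi^{-1}$.

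Going around the corner, we find that the commutator, transported to $\Sigma$ by the flow, maps $\pi$ to within $o(\delta^2)$ of itself. The curve $\{r=0\}$ becomes a curve $z=z(\theta)$ whose derivative is bounded independently of $\vep$. Since $\pi'=O(|\vep|^{1/2})$, it is transversal to $\pi$, and the marked points have $|r|$ comparable to $\delta$. By \eqref{eq:comm}, the commutator moves them by an amount comparable to $\delta^2$, in a direction transversal to $\pi$. This is a contradiction as $\delta\to0$.
\end{proof}

The remaining proofs use one special potential. Let $D$ be a rectilinear polygon with a hole. Among the highest top sides of its holes take the rightmost one. Draw a vertical chord $v$ upward from this side. Draw a horizontal chord $h$ to the right from the same hole, just below this side. Choose both chords to avoid the corners. They are disjoint and both end on the outer boundary. So neither separates $D$, but together they cut it into two parts.

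Let $U_*$ be $0$ on one part and $1$ on the other, except in thin disjoint strips along $v$ and $h$. There it interpolates smoothly, as a function of $q_1$ alone along $v$ and of $q_2$ alone along $h$.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
For fixed $\theta$, changing $m$ amounts to changing the direction of the flow on a fixed translation surface. By \cite{CE} and Fubini's theorem, for almost every $m$ almost every $\theta\in J$ is of Roth type. Fix such an $m$. Since $\mathcal T$ is analytic, almost every $\theta$ is of Roth type and has $\mathcal T(\theta)\neq0$. Call such a $\theta$ good. Let $\mathcal V$ be one of the three spaces in the statement.

\medskip
\noindent\textbf{Part 1: at every good $\theta$ some $G\in\mathcal V$ is obstructed.}
Close up the towers of each level by short transversal segments. The resulting loops generate $H_1(M_\theta,\Z)$, and only finitely many intersection matrices occur. Hence the cohomology classes whose periods on these loops tend to zero form an isotropic subspace. Its dimension is at most the genus $\mathsf g$.

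The classes $[\alpha]$ with $\int\alpha\wedge(dX-dY)=0$ form a subspace of dimension at least $2\mathsf g-1>\mathsf g$. Choose one whose periods do not tend to zero. Represent it by a closed form $\alpha$ vanishing near the corners. Then $\alpha\wedge(dX-dY)=d\eta$ for a smooth form $\eta$ that also vanishes near the corners. With $Z=\partial_X+\partial_Y$ and $G=\eta(Z)$, evaluation on $(Z,\partial_Y)$ gives
\[
\partial_YG=\alpha(Z)+Z(\eta(\partial_Y)).
\]
As a function on $M_\theta$, $G$ takes equal values at points identified by a reflection. So it extends to an element of $\mathcal G$ vanishing near the corners. By \eqref{eq:F}, the tower sums of $k$ are the periods of $\alpha$ up to $o(1)$. Thus $G$ is obstructed.

In case $(b)$ take $U_*$ for $D_\theta$ and extend it smoothly to $P$. Then $\partial_YU_*=\alpha(Z)$, where $\alpha$ equals $dU_*$ over the strip along $h$ and vanishes elsewhere. The class of $\alpha$ is integral. It is non-zero because $h$ does not separate $D_\theta$. So at every level its periods are integers, not all zero, and $U_*$ is obstructed.

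\medskip
\noindent\textbf{Part 2: a generic $G\in\mathcal V$ is obstructed at almost every $\theta$.}
By (R3) and Part 1, the unobstructed perturbations at a good $\theta$ form a proper closed subspace $\mathcal N_\theta\subset\mathcal V$. Let $\lambda(G)$ be the measure of the set of good $\theta$ with $G\in\mathcal N_\theta$. By Fatou's lemma the sets $\{\lambda\ge\epsilon_0\}$, $\epsilon_0>0$, are closed.

Let $G_1,G_2,\dots$ be dense in $\mathcal V$. For large $n$, the set of $\theta$ for which $G_1,\dots,G_n$ all lie in $\mathcal N_\theta$ has measure less than $\epsilon_0$. By Fubini's theorem, for any $G$ we have $\lambda(G+\sum t_iG_i)<\epsilon_0$ for almost every $t\in\R^n$. So $\{\lambda\ge\epsilon_0\}$ has empty interior, and $\{\lambda=0\}$ is residual.

\medskip
\noindent\textbf{Part 3: conclusion.}
Let $\lambda(G)=0$. Then Proposition~\ref{prop:crit} applies to almost every point of $\Sigma$ over $J$. The threshold $\vep_0$ depends only on the constants in the hypotheses of that proposition and in \eqref{eq:far}, so it can be chosen measurably. The traces of all invariant surfaces lie, up to a null set, in $\{\vep_0\le|\vep|\}$. The area of this set tends to zero with $\vep$. Return times are bounded, so the same is true of the Liouville measure.
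\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Take $U=U_*$ for $D=P$. Let $\widetilde P$ be the infinite cyclic cover of $P$ obtained by cutting along $v$. On $\widetilde P$ we have $U=U_1+U_2$, where $U_i$ is locally a function of $q_i$ alone. The function $U_1$ changes by $1$ across each lift of $v$, always in the same sense, and $U_2$ does the opposite across the lifts of $h$. Therefore
\[
\Theta=H_1+\vep U_1
\]
is a first integral on the cover. For fixed $\Theta$, the value of $H_1$ changes by $|\vep|$ from one copy of $P$ to the next.

Fix $\Theta$. Take a finite connected part of $\widetilde P$ on which $H_1$ ranges over an interval slightly larger than $J$, bounded by two lifts of an edge of the strip along $v$. Make these two lifts reflecting walls. For small $\vep$ neither momentum vanishes on this part. In the local time coordinates of the two oscillators, the level set of $\Theta$ is a compact connected translation surface.

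A trajectory joining two corners gives an equation between its horizontal and its vertical travel time. These are non-empty sums of integrals of the forms
\[
\int\frac{dq_1}{\sqrt{2(\Theta-V_1-\vep U_1)}}\qquad\text{and}\qquad
\int\frac{dq_2}{\sqrt{2(E-\Theta-V_2-\vep U_2)}},
\]
with limits independent of $\Theta$. The first sum decreases strictly with $\Theta$, and the second increases. There are countably many such equations, and each has at most one solution.

So for all but countably many $\Theta$ there is no such trajectory, and the flow is minimal \cite[Corollary~5.4]{Yo}. Every trajectory that avoids the corners then visits both added walls. Until it meets one of them it is a trajectory of the original system. This proves that almost every trajectory leaves the range $J$.

A dense trajectory also contains a segment going from the wall where $H_1<\min J$ to the wall where $H_1>\max J$, with no visit to either wall in between. Its impacts are transversal and avoid the corners, so all nearby trajectories cross $J$ as well.
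\end{proof}

\appendix
\section{Examples of twisting intervals}\label{sec:ex}
Suppose first that no turning line meets $P$. Each $X_i$ is an integral of $(2(\theta-V_1))^{-1/2}$ between fixed limits, so $X_i'<0$. Likewise $Y_j'>0$. Thus $f_\theta<0$ everywhere, $J$ is twisting, and $\mathcal T<0$.

Next consider the step system of \cite{BE}, with harmonic oscillators whose frequency ratio is irrational. Let $D_\theta$ be $R_\theta$ with the quadrant $\{q_1>\xi,\ q_2>\eta\}$ removed, where $\xi,\eta>0$, and let $J\subset(V_1(\xi),E-V_2(\eta))$. The surfaces $M_\theta$ have genus two.

Number the bands so that the removed cell is $(2,2)$. The half-periods $X_1+X_2$ and $Y_1+Y_2$ are constant, while $X_1'<0<Y_1'$. If a trajectory segment hits the vertical wall $n$ times and the horizontal wall $n'$ times, then
\[
\int f_\theta\,dt=2nX_1'-2n'Y_1'+O(1).
\]
Without the walls the motion is a fixed minimal flow on a torus. It enters the removed quadrant within a time that is bounded uniformly on $J$. So $n+n'$ grows linearly with the duration, $J$ is twisting, and Theorem~\ref{thm:1} applies at the corner $(\xi,\eta)$. For any frequency ratio, $\mathcal T=4(X_1'Y_2-X_2Y_1')<0$, so Theorem~\ref{thm:2} applies as well.

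\end{document}
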